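\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
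\newcommand{\VC}{\operatorname{VC}}
\newcommand{\bias}{\operatorname{bias}}

\title{A Quadratic Barrier for Certified Spectral Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized algorithms sparsify a graph to $O(n\eps^{-2})$ edges in nearly
linear time. The deterministic algorithm of Li and Vaughn takes
$\widetilde O_\eps(n^2)$ time even on sparse inputs. We show that the
exponent $2$ is forced on every algorithm that writes down a sum-of-squares
proof of its answer. There are graphs with $n^{1+o(1)}$ edges and accuracies
$\eps=n^{-o(1)}$ for which every such proof, for every sparsifier with
$n\eps^{-2}\polylog n$ edges, has
\[
    n^{2-o(1)}
\]
nonzero coefficients. For sparsifiers with $dn$ edges the lower bound is
$n^{1+\Omega(\log(1/\eps)/\log d)}$, so nearly-linear-size proofs are
impossible even at constant accuracy. Both bounds come from a lower bound on
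the average effective support of the squared forms. For $\eps\le1/\log n$ we
match that bound up to a constant factor in the exponent.

We also treat algorithms that output no proof. Any deterministic or Las Vegas
cut sparsifier of near-optimal size gives a nondeterministic refutation of
random $2$-XOR on any graph, within polylogarithmic factors of the optimal
threshold. The running time grows only by a polynomial in the maximum degree.
\end{abstract}

\section{Introduction}

A reweighted subgraph $H$ of $G$ is a $(1\pm\eps)$-spectral sparsifier when
the two matrices
\[
    L_H-(1-\eps)L_G
    \qquad\text{and}\qquad
    (1+\eps)L_G-L_H
\]
are positive semidefinite. The direct way to prove this is to write both
quadratic forms as sums of squares of linear forms. We call such a pair of
identities a \emph{certificate}. By Cholesky factorization, every sparsifier
has a certificate with $O(n^2)$ coefficients.

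Sparsifiers go back to Spielman and Teng~\cite{ST11}. Sampling gives
$O(n\eps^{-2}\log n)$ edges~\cite{SS11}, and $O(n\eps^{-2})$ edges always
suffice~\cite{BSS12}. Monte Carlo algorithms reach the latter size in
$\widetilde O(m)\poly(1/\eps)$ time~\cite{LS18,JRT24}, without proving that a
particular run succeeded.

Deterministic constructions were long much slower~\cite{BSS12,LWZ25}. Li and
Vaughn~\cite{LV26} recently obtained $n\eps^{-2}\polylog n$ edges in
$m^{1+o(1)}+\widetilde O(n^2\eps^{-9/2})$ time for polynomially bounded
weights. This is almost linear for dense graphs and quadratic for sparse ones.
It raises the question of whether the term $n^2$ can be removed at this size.

\paragraph{Our results.}
We prove that it cannot be removed by an algorithm that outputs a certificate.
Let $\Lambda\ge\ln n$ and
$n^{-1/10}\le\eps\le\exp(-C\sqrt{\ln n\ln\Lambda})$.
Theorem~\ref{thm:main} gives a graph with $O(\Lambda n\eps^{-2})$ edges such
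that every certificate of every sparsifier with at most $\Lambda n\eps^{-2}$
edges has at least
\[
    \eps^9n^2
\]
nonzero coefficients. For polylogarithmic $\Lambda$ and
$\eps=\exp(-\ln^{2/3}n)$, the input has $n^{1+o(1)}$ edges and the bound is
$n^{2-o(1)}$.

Theorem~\ref{thm:all-densities} covers larger $\eps$ and denser sparsifiers.
With $dn$ edges, a certificate may need
\[
    n^{1+\Omega(\log(1/\eps)/\log d)}
\]
coefficients. For small constant $\eps$ this is $n^{1+\Omega(1)}$ at linear
size, and $n^{1+\Omega(1/\log\log n)}$ at size $n\polylog n$.

We in fact bound the \emph{spread} of a certificate, the weighted average of
$\norm{c}_1^2/\norm{c}_2^2$ over its linear forms $c$. Spread is defined also
for certificates that are given implicitly, and it can be small even when
there are infinitely many dense forms. Theorem~\ref{thm:upper} shows that
every weighted graph has a sparsifier with $n\eps^{-\gamma}$ edges and spread
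$n^{2/\gamma+o(1)}$, for fixed $\gamma>2$ and $\eps=(\log n)^{-\omega(1)}$.
Thus the model does permit savings, and they vanish as the size approaches
the optimum $n\eps^{-2}$. Our lower bounds also apply to Sherali--Adams proofs
for cut sparsifiers.

These are not unconditional lower bounds on running time, since an algorithm
may be correct without producing a certificate. They also do not exclude
almost-linear time at constant $\eps$ with $n^{1+o(1)}$ edges. For arbitrary
algorithms we prove a reduction, Theorem~\ref{thm:reduction}. A deterministic
algorithm with $n\eps^{-2}\polylog n$ edges and time $m^{2-\kappa}\poly(1/\eps)$
would refute random $2$-XOR near the optimal threshold, on graphs of maximum
degree $\Delta$, in nondeterministic time $n^{2-\kappa}\poly(\Delta)$. We know
of no such refutation. The trace method takes $\widetilde O(nm)$ time.

\paragraph{Local solutions.}
A sparsifier raises some edge weights and lowers others, so it defines a
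signing of the edges. We look for a matrix with unit diagonal that has
correlation $10\eps$ with this signing on every edge. No such matrix is
positive semidefinite. If all its $k\times k$ principal submatrices are,
however, then every certificate has spread at least $k-1$.

\paragraph{Reaching nearly linear order.}
Girth gives such matrices with $k=n^{c}$ for a small constant $c$. To reach
$k=n^{1-o(1)}$ we must handle vertex sets joined by very many short paths.
We split a random signed graph into independent blocks, arranged along a small
base graph of large girth. When a sparse vector is pushed through these
blocks, its small entries never recombine into large ones. The relevant part
of the computation therefore stays in a small induced subgraph. That subgraph
is a forest plus a part of low degree, and on the forest our matrix is a
Gaussian covariance.

\paragraph{Removing the choice of signs.}
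This argument needs random signs, while a sparsification algorithm chooses its
own. The Sauer--Shelah lemma closes the gap. If half of all signings of a graph
have local solutions, then on some half of its edges every signing has one.
A real-valued version of the same principle gives the reduction to refutation.

\paragraph{Related work.}
Charikar, Makarychev, and Makarychev~\cite{CMM09} built local solutions from
correlations that decay along trees, and proved Sherali--Adams gaps of degree
$n^{\Omega(1)}$ for sparse random graphs. Section~\ref{sec:local} adapts
their idea. O'Donnell and Schramm~\cite{OS19} showed that degree
$n^{O(\log(1/\eps)/\log d)}$ certifies that a random graph of degree $d$ has
maximum cut at most $1/2+\eps$. Section~\ref{sec:upper} is an analogue for
relative error on arbitrary graphs. Sums of sparse squares are the
factor-width cones of~\cite{BCPT05}, whose duals were studied
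in~\cite{BDMS22}. Deterministic constructions are known to imply
nondeterministic algorithms in the setting of range
avoidance~\cite{ILW23,RWZ25}. We use the notion of nondeterministic
refutation from~\cite{LRZ26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines certificates. Section~\ref{sec:local} derives
lower bounds from local solutions and treats all densities.
Section~\ref{sec:optimal} proves the quadratic bound.
Section~\ref{sec:upper} constructs certificates of small spread, and
Section~\ref{sec:refutation} gives the reduction.

\section{Preliminaries}
\label{sec:prelim}

Graphs are simple and undirected, and $n$ exceeds a sufficiently large
absolute constant. Sparsifiers are reweighted subgraphs. We write $w(G)$ for
the total edge weight. A \emph{signing} assigns $\xi_{uv}\in\{\pm1\}$ to each
edge, and the sign of a walk is the product of the signs of its edges. A walk
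is \emph{non-backtracking} if no step reverses the previous step.

For a matrix $M$, let $\norm M$ be its operator norm and $\abs M$ its
entrywise absolute value. Let $\ip AB:=\operatorname{Tr}(A^\top B)$, and let
$I_W$ be the projector onto the coordinates in $W$.

\begin{definition}[Certificate]
A \emph{certificate} for $(G,H,\eps)$ consists of two finite or countable
families $\mathcal C^-,\mathcal C^+$ of vectors with
\[
    L_H-(1-\eps)L_G=\sum_{c\in\mathcal C^-}cc^\top,
    \qquad
    (1+\eps)L_G-L_H=\sum_{c\in\mathcal C^+}cc^\top.
\]
Its \emph{size} is the total number of nonzero coordinates. Its
\emph{spread} is $\sum_c\norm c_1^2/\sum_c\norm c_2^2$, with both sums taken
over both families.
\end{definition}

Adding the two identities gives $\sum_ccc^\top=2\eps L_G$, so
$\sum_c\norm c_2^2=4\eps w(G)$. By Cauchy--Schwarz, some form has at least as
many nonzero coordinates as the spread. If $G$ is unweighted with $m$ edges
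and maximum degree $\Delta$, then each $\norm c_2^2\le\norm{2\eps L_G}\le4\eps\Delta$.
Cauchy--Schwarz then gives
\begin{equation}
\label{eq:size-spread}
    \text{size}\ \ge\ \frac m\Delta\cdot\text{spread}.
\end{equation}

We call $H$ a $(1\pm\eps)$-\emph{cut sparsifier} if
$\abs{x^\top(L_H-L_G)x}\le\eps\,x^\top L_Gx$ for all $x\in\{\pm1\}^n$.
Averaging over $x$ shows that then $\abs{w(H)-w(G)}\le\eps w(G)$. A
\emph{cut certificate of degree $k$}, or Sherali--Adams proof, writes
$x^\top(L_H-(1-\eps)L_G)x$ on $\{\pm1\}^n$ as a sum of nonnegative functions
of at most $k$ coordinates each.

We use three standard results.

\begin{lemma}[Erd\H os--Sachs \cite{ES63}]
\label{lem:girth}
For all $q,g\ge3$ there is a $q$-regular graph with girth at least $g$ and at
most $q^g$ vertices.
\end{lemma}

\begin{lemma}[Sauer--Shelah \cite{Sau72,She72}]
\label{lem:sauer}
If $\mathcal F$ contains at least half of $\{\pm1\}^E$, then there is
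$E'\subseteq E$ with $\abs{E'}=\lfloor\abs E/2\rfloor$ such that every vector
in $\{\pm1\}^{E'}$ extends to a member of $\mathcal F$.
\end{lemma}

\begin{lemma}[Matrix Bernstein \cite{Tro12}]
\label{lem:bernstein}
Let $X_i$ be independent mean-zero $a\times b$ matrices with
$\norm{X_i}\le R$, and suppose that $\sum_i\E X_iX_i^\top$ and
$\sum_i\E X_i^\top X_i$ have norm at most $v$. Then
$\Pr[\norm{\sum_iX_i}\ge t]\le(a+b)\exp(-t^2/(2v+2Rt/3))$.
\end{lemma}

\section{Local Solutions}
\label{sec:local}

This section turns the lower bounds into a question about signed graphs. We
then answer that question for graphs of large girth.

\begin{definition}[Flexible graph]
Let $k\ge2$. A \emph{$(k,r)$-local solution} for a signing $\xi$ of $G$ is a
symmetric matrix $\Sigma$ with unit diagonal such that
$\Sigma_{uv}=r\xi_{uv}$ on every edge, and every principal submatrix of order
at most $k$ is positive semidefinite. The graph is \emph{$(k,r)$-flexible} if
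every signing has such a solution.
\end{definition}

\begin{lemma}[Flexibility obstructs certificates]
\label{lem:obstruction}
Let $0<\eps\le1/20$, and let $G$ be an unweighted $(k,10\eps)$-flexible graph
with $m$ edges. Let $H$ be a $(1\pm\eps)$-cut sparsifier of $G$ with at most
$m/2$ edges. Then every certificate for $(G,H,\eps)$ has spread at least
$k-1$, and there is no cut certificate of degree $k$.
\end{lemma}

\begin{proof}
Put $Q:=L_H-(1-\eps)L_G$ and $a_e:=w_H(e)-(1-\eps)$. Since
$w(H)\le(1+\eps)m$ and half of the edges are missing from $H$,
\[
    \sum_ea_e\le2\eps m,
    \qquad
    \sum_e\abs{a_e}\ge\frac{(1-\eps)m}2\ge\frac{2m}5.
\]
Let $\Sigma$ be a local solution for $\xi_e:=\sign a_e$, with an arbitrary
sign when $a_e=0$. Then
\begin{equation}
\label{eq:violation}
    \ip Q\Sigma=2\sum_ea_e-20\eps\sum_e\abs{a_e}\le-4\eps m.
\end{equation}

We use Maurey's sampling argument. Given $c\ne0$, draw $z_1,\ldots,z_k$
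independently, where $z_i$ is $\sign(c_u)$ times the $u$th unit vector with
probability $\abs{c_u}/\norm c_1$. Their sum $z$ has at most $k$ nonzero
coordinates, so
\[
    0\le\E\,z^\top\Sigma z=k+k(k-1)\frac{c^\top\Sigma c}{\norm c_1^2}.
\]
Summing $c^\top\Sigma c\ge-\norm c_1^2/(k-1)$ over $\mathcal C^-$ and using
\eqref{eq:violation} gives $\sum_c\norm c_1^2\ge4\eps m(k-1)$. This is the
spread bound.

For the second claim, give each set $S$ of at most $k$ vertices the
distribution of the signs of a centered Gaussian with covariance
$\Sigma_{S,S}$. These distributions are consistent under restriction. They
therefore define a linear functional on multilinear polynomials of degree at
most $k$, and it is nonnegative on every nonnegative function of $k$
coordinates. On an edge it maps $x_ux_v$ to $r'\xi_{uv}$, where
$r'=\frac2\pi\arcsin(10\eps)\ge6\eps$. Its value on $x^\top Qx$ is thus at
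most $4\eps m-12\eps\cdot2m/5<0$.
\end{proof}

\begin{lemma}[Large girth]
\label{lem:girth-flexible}
Let $G$ have girth greater than $2t$, let $0<\rho<1/8$, and let
$2\le k\le(8\rho)^{-t/4}$. Then $G$ is $(k,\rho/2)$-flexible.
\end{lemma}

\begin{proof}
Fix a signing. If $u,v$ are at distance $\ell\le t$, let $\Sigma^0_{uv}$ be
$\rho^\ell$ times the sign of the unique shortest path between them. Set all
other entries to zero. It suffices to show $\Sigma^0_{S,S}\succeq-I$ for
$\abs S\le k$, since then $(\Sigma^0+I)/2$ is a local solution.

Let $F$ consist of $S$ and all paths of length at most $t$ between vertices of
$S$. It has $\nu\le k^2t\le(2\rho)^{-t/2}$ vertices. Let $(N_\ell)_{uv}$ be the
sum of the signs of the non-backtracking walks of length $\ell$ from $u$ to
$v$ in $F$. Such a walk of length at most $t$ is determined by its endpoints.
For $\ell>t$, each vertex therefore starts at most
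$\nu^{\lceil\ell/t\rceil}\le\nu^{2\ell/t}\le(2\rho)^{-\ell}$ walks of length
$\ell$. Hence $\norm{\rho^\ell N_\ell}\le2^{-\ell}$, and
$\Psi(z):=\sum_{\ell\ge0}z^\ell N_\ell$ is continuous on $[0,\rho]$.

Let $D_F$ be the degree matrix of $F$. The recurrences $N_1^2=N_2+D_F$ and
$N_\ell N_1=N_{\ell+1}+N_{\ell-1}(D_F-I)$ for $\ell\ge2$ give
\[
    \Psi(z)\bigl(I-zN_1+z^2(D_F-I)\bigr)=(1-z^2)I.
\]
So the symmetric matrix $\Psi(z)$ is invertible throughout $[0,\rho]$. As
$\Psi(0)=I$, it follows that $\Psi(\rho)\succ0$. On $S\times S$, the terms of
$\Psi(\rho)$ with $\ell\le t$ sum to $\Sigma^0$, and the remaining terms have
total norm at most $1$.
\end{proof}

\begin{theorem}[Lower bound at every density]
\label{thm:all-densities}
There is $c>0$ with the following property. For $0<\eps\le c$ and every
integer $2\le d\le n^c$, put $\mu:=n^{c\log(1/\eps)/\log d}$. There is an
$n$-vertex unweighted graph $G$ with $O(dn)$ edges such that every certificate
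for a $(1\pm\eps)$-spectral sparsifier with at most $dn$ edges has spread at
least $\mu$ and size at least $\mu n/4$. No $(1\pm\eps)$-cut sparsifier with
that many edges has a cut certificate of degree at most $\mu$.
\end{theorem}

\begin{proof}
Let $q:=8d$, and let $t=\Theta(\log n/\log d)$ be the largest integer with
$q^{2t+1}\le n$. Cover at least $n/2$ vertices by disjoint copies of the graph
from Lemma~\ref{lem:girth} with $g=2t+1$. Then $m\ge2dn$ and $m/\Delta\ge n/4$.
Apply Lemma~\ref{lem:girth-flexible} with $\rho=20\eps$ and
$k=\lfloor(160\eps)^{-t/4}\rfloor$. For small $c$ we have $k-1\ge\mu$, so
Lemma~\ref{lem:obstruction} and \eqref{eq:size-spread} finish the proof.
\end{proof}

\section{The Quadratic Lower Bound}
\label{sec:optimal}

We now build a flexible graph with $k$ close to $n$. We first find local
solutions for a random signed graph, and at the end pass to a subgraph on
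which all signings are allowed. Throughout the section, $C$ is a sufficiently
large absolute constant and
\begin{equation}
\label{eq:range}
    \Lambda\ge\ln n,
    \qquad
    n^{-1/10}\le\eps\le\exp\bigl(-C\sqrt{\ln n\ln\Lambda}\bigr).
\end{equation}

\subsection{The Random Graph}

Set
\[
    \rho:=20\eps,\qquad
    q:=\lceil10^6\Lambda\ln n\rceil,\qquad
    T:=\left\lceil\frac{4\ln n}{\ln(1/\rho)}\right\rceil,\qquad
    P:=q^{2T+3}.
\]
We have $\ln P=O(\ln n\ln\Lambda/\ln(1/\rho))$. Hence \eqref{eq:range} gives
\begin{equation}
\label{eq:P-small}
    \max\{T,\ln n\}\le P\le\rho^{-1/10},
\end{equation}
and $\rho\to0$ as $n\to\infty$. Also set
\[
    D:=\frac1{40\rho^2\ln n},\qquad
    k:=\lfloor\rho^9n\rfloor,\qquad
    \theta:=(kD)^{-1/2},\qquad
    K:=2PkD.
\]

Let $X$ be a $q$-regular \emph{base graph} with girth at least $T+2$ and
$N\le q^{T+2}$ vertices. Replace each base vertex $x$ by a class $V_x$ of
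$s:=\lfloor n/N\rfloor$ vertices. For each base edge $xx'$, join every pair in
$V_x\times V_{x'}$ independently with probability $p:=D/s$, and give each edge
an independent uniform sign. Call this bipartite graph a \emph{block}, and let
$\Gamma$ be the union of the blocks. The fewer than $N$ unused vertices are
isolated. We ignore them, since a local solution extends to them by the
identity.

For an oriented base edge $e=(x,x')$, let $A_e$ be the signed adjacency matrix
of its block, with rows in $V_{x'}$ and columns in $V_x$, padded with zeros.
Put $M_e:=\rho A_e$. Let $\cP$ be the set of non-backtracking walks of length
at most $T$ in $X$, so $\abs\cP\le P$. For $\pi=(e_1,\ldots,e_\ell)$ put
$M_\pi:=M_{e_\ell}\cdots M_{e_1}$, and for the walk of length zero at $x$ put
$M_\pi:=I_{V_x}$. Define
\[
    \Sigma^0:=\sum_{\pi\in\cP}M_\pi.
\]
Reversing walks shows that $\Sigma^0$ is symmetric. By the girth bound, its
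diagonal entries are $1$, and its entry on an edge $uv$ of $\Gamma$ is
$\rho\xi_{uv}$.

For each set of $k$ vertices, fix a $1/(4P)$-net of the unit vectors supported
on it, with at most $(1+8P)^k$ points. The union $\cN$ of these nets has at
most $n^{2k}$ points. For $y\in\cN$ and $\pi\in\cP$, let $h_{y,\pi}$ be the
vector $\abs{M_\pi y}$ with all entries larger than $\theta$ replaced by zero.

\begin{lemma}[Properties of the random graph]
\label{lem:random}
With probability $1-o(1)$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every block has maximum degree at most $2D$ and at least $sD/2$ edges.
\item $\norm{M_e}\le1/2$ for every $e$.
\item Every set $Z$ of at most $K$ vertices spans at most $3\abs Z/2$ edges.
\item For every $y\in\cN$, every walk $\pi e\in\cP$ with last edge $e$, and
every set $Z$ of at most $K$ vertices,
$\norm{I_Z\abs{M_e}h_{y,\pi}}_2\le\sqrt\rho$.
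\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:P-small}, $D\ge1/\rho\ge\ln^{10}n$, so (i) follows from the
Chernoff bound. For (ii), apply Lemma~\ref{lem:bernstein} to $A_e$ with $R=1$,
$v=D$, and $t=1/(2\rho)\le D$. Each block fails with probability at most
$2s\,n^{-10/3}$.

\paragraph{Small sets.}
Since $p\le2ND/n$, $N\le P$, and $D\le\rho^{-2}$,
\[
    n^2Kp^3\le16P^4D^4k/n\le16\rho^{3/5}=o(1).
\]
In particular $Kp\le1$. For $j\le K$ and $t=\lceil3j/2\rceil$, the probability
that some $j$ vertices span at least $t$ edges is at most
\[
    \left(\frac{3n}j\right)^j\left(\frac{3j^2p}{2t}\right)^t
    \le\left(\frac{3n}j\right)^j(jp)^{3j/2}
    =\bigl(9n^2jp^3\bigr)^{j/2}.
\]
The sum over $j$ is $o(1)$, which proves (iii).

\paragraph{Small entries do not recombine.}
Fix $y$ and $\pi e$, where $e=(x,x')$. By the girth bound, $\pi$ does not use
the block of $e$. Condition on all other blocks, which fixes $h:=h_{y,\pi}$.
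We may assume $\norm h_2\le1$, since otherwise (ii) fails. The variables
\[
    Y_u:=\theta^{-1}(\abs{A_e}h)_u,\qquad u\in V_{x'},
\]
are independent. Each is a sum of independent variables in $[0,1]$, with mean
at most $p\sqrt s/\theta=\sqrt{kD^3/s}\le1$. Thus $\E\exp(Y_u)\le\exp(2)$, and
any fixed $k$ of them sum to more than $8k\ln n$ with probability at most
$\exp(2k)n^{-8k}$.

There are at most $n^{3k}P$ choices of $y$, of $\pi e$, and of the $k$ indices.
So with probability $1-o(1)$, the $k$ largest $Y_u$ sum to at most $8k\ln n$
for all $y$ and $\pi e$. Every other $Y_u$ is then at most $8\ln n$, and by (i)
every $Y_u$ is at most $2D$. For $\abs Z\le K$ this gives
\[
    \sum_{u\in Z\cap V_{x'}}Y_u^2
    \le16kD\ln n+64K\ln^2n
    \le144PkD\ln^2n.
\]
Therefore $\norm{I_Z\abs{M_e}h}_2\le12\rho\sqrt P\ln n$, which is at most
$\sqrt\rho$ by \eqref{eq:P-small}.
\end{proof}

\subsection{Reduction to a Forest}

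Property (iv) will confine the quadratic form of $\Sigma^0$ to a small vertex
set. The next two lemmas describe what happens inside such a set.

\begin{lemma}[Forest decomposition]
\label{lem:forest}
Assume property (iii), and let $\abs W\le K$. The edges of $\Gamma[W]$ split
into a forest whose paths have length at most $T$ and a graph of maximum
degree at most $12/\sqrt\rho$.
\end{lemma}

\begin{proof}
Let $W_0:=W$. Given $W_i$, let $U$ be the set of its vertices with at least
$12/\sqrt\rho$ neighbors in $W_i$. By (iii), $\abs U\le\sqrt\rho\abs{W_i}/4$.
Starting from $U$, repeatedly add a vertex of $W_i$ that has at least two
neighbors in the current set, and call the result $W_{i+1}$. If $a$ vertices
were added, then $2a\le\frac32(\abs U+a)$ by (iii). Hence
$\abs{W_{i+1}}\le4\abs U\le\sqrt\rho\abs{W_i}$.

Give level $i$ to the vertices of $W_i\setminus W_{i+1}$. No level exceeds
$2\ln n/\ln(1/\rho)\le T/2$. Each vertex has fewer than $12/\sqrt\rho$
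neighbors on its own level, and at most one neighbor on a higher level. So the
edges between distinct levels form a forest. Along any path in it the level
first increases and then decreases, so the path has length at most $T$.
\end{proof}

For a subgraph $F$ of $\Gamma$, let $M_e^F$ keep only the entries of $M_e$ on
edges of $F$. Define $M_\pi^F$ from these as before, keeping $I_{V_x}$ for
walks of length zero. The next lemma is a form of the positivity of
multiplicative kernels on trees, due to Haagerup~\cite{Haa79} and, for
operators, Bo\.zejko~\cite{Boz89}.

\begin{lemma}[Positivity on a forest]
\label{lem:forest-positive}
Let $F\subseteq\Gamma$ be a forest whose paths have length at most $T$. If
$\norm{M_e^F}\le1$ for all $e$, then $\sum_{\pi\in\cP}M_\pi^F\succeq0$.
\end{lemma}

\begin{proof}
The matrix is block diagonal over the components of $F$, with isolated
vertices counted as components, so consider one component. Since it is a tree,
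the map from vertices to their classes lifts to a homomorphism $\varphi$ into
the universal covering tree of $X$. For each node $a$ in the image, let
$U_a:=\varphi^{-1}(a)$. For adjacent nodes $a,b$, let $M_{ba}$ be the
$U_b\times U_a$ submatrix of the corresponding $M_e^F$. It is a contraction,
and $M_{ab}=M_{ba}^\top$.

A walk in the component projects to a non-backtracking walk of $X$ exactly
when its image under $\varphi$ is a geodesic. Such a walk is a path of $F$, so
its length is at most $T$. Hence the $U_b\times U_a$ block of
$\sum_\pi M_\pi^F$ is the product of these contractions along the geodesic
from $a$ to $b$.

Root the image of $\varphi$, and take independent standard Gaussian vectors
$\zeta_a\in\R^{U_a}$. Let $g_a:=\zeta_a$ at the root. For a child $b$ of $a$,
let
\[
    g_b:=M_{ba}g_a+(I-M_{ba}M_{ba}^\top)^{1/2}\zeta_b.
\]
Every $g_a$ has identity covariance. Conditioning on the vector at the least
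common ancestor shows that $\E g_bg_a^\top$ is the same geodesic product, for
all $a$ and $b$. The matrix is therefore a covariance matrix.
\end{proof}

\begin{lemma}[Local solution]
\label{lem:local-solution}
If properties (i)--(iv) hold, then $(\Sigma^0+I)/2$ is a $(k,10\eps)$-local
solution for the signing of $\Gamma$.
\end{lemma}

\begin{proof}
We show that $y^\top\Sigma^0y\ge-1/2$ for $y\in\cN$. Since
$\norm{\Sigma^0}\le P$, this gives $y^\top\Sigma^0y\ge-1$ for all unit vectors
with at most $k$ nonzero coordinates, which is what remains to be proved.

\paragraph{Restricting to a small set.}
Let $W$ consist of the support of $y$ and all vertices $v$ with
$\abs{(M_\pi y)_v}>\theta$ for some $\pi\in\cP$. By (ii),
$\norm{M_\pi y}_2\le1$, so $\abs W\le k+P\theta^{-2}\le K$. Write $M^W$ for
$M^{\Gamma[W]}$. For $\pi e\in\cP$,
\[
    I_WM_{\pi e}y=M_e^W\,I_WM_\pi y+I_WM_e(I-I_W)M_\pi y.
\]
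The vector $(I-I_W)M_\pi y$ is bounded entrywise in absolute value by
$h_{y,\pi}$. By (iv), the last term has norm at most $\sqrt\rho$. Induction on
the length of $\pi$ gives $\norm{I_WM_\pi y-M_\pi^Wy}_2\le T\sqrt\rho$. As $y$
is supported on $W$,
\[
    \abs{y^\top M_\pi y-y^\top M_\pi^Wy}\le T\sqrt\rho.
\]

\paragraph{Discarding the low-degree part.}
Let $F$ be the forest from Lemma~\ref{lem:forest}. Then
$\norm{M_e^W-M_e^F}\le12\sqrt\rho$, so $\norm{M_e^F}\le1$. Telescoping the
products gives $\norm{M_\pi^W-M_\pi^F}\le12T\sqrt\rho$. By
Lemma~\ref{lem:forest-positive} and \eqref{eq:P-small},
\[
    y^\top\Sigma^0y
    \ge\sum_{\pi\in\cP}y^\top M_\pi^Fy-13PT\sqrt\rho
    \ge-13\rho^{3/10}
    \ge-\frac12.
    \qedhere
\]
\end{proof}

\subsection{The Hard Instance}

\begin{theorem}[Quadratic certificates]
\label{thm:main}
Let $\Lambda$ and $\eps$ satisfy \eqref{eq:range}. There is an $n$-vertex
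unweighted graph $G$ with $O(\Lambda n\eps^{-2})$ edges such that every
certificate for a $(1\pm\eps)$-spectral sparsifier with at most
$\Lambda n\eps^{-2}$ edges has spread at least $\eps^9n$ and size at least
\[
    \eps^9n^2.
\]
No $(1\pm\eps)$-cut sparsifier with that many edges has a cut certificate of
degree at most $\eps^9n$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:random} and~\ref{lem:local-solution} and averaging, there
is an unsigned graph $\Gamma$ that satisfies (i) and for which at least half
of all signings have a $(k,10\eps)$-local solution. Let $G$ consist of the
edges given by Lemma~\ref{lem:sauer}. Every signing of $G$ extends to one of
these signings, so $G$ is $(k,10\eps)$-flexible.

By (i), $\Gamma$ has between $qDn/8$ and $qDn$ edges, and its maximum degree
is at most $2qD$. Moreover $60\Lambda\eps^{-2}\le qD=O(\Lambda\eps^{-2})$. Thus
$G$ has $m=O(\Lambda n\eps^{-2})$ edges, with
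\[
    m\ge qDn/17\ge2\Lambda n\eps^{-2},
    \qquad
    m/\Delta\ge n/34.
\]
Finally, $\eps^9n\ge1$ gives $k-1\ge34\eps^9n$. The claims follow from
Lemma~\ref{lem:obstruction} and \eqref{eq:size-spread}.
\end{proof}

\section{Certificates of Small Spread}
\label{sec:upper}

We next show that the spread falls polynomially once the sparsifier is
polynomially denser, in $1/\eps$, than the optimum. The certificate is built
by repeated squaring. Its forms may be dense, but their $\ell_1$ norms are
controlled by the localization of electrical flows.

Let $B$ be the incidence matrix of a weighted graph, with row $e$ scaled by
$\sqrt{w_e}$. Then $L_G=B^\top B$. Let $\Pi:=BL_G^+B^\top$ be the projector
onto the image of $B$.

\begin{lemma}[Schild--Rao--Srivastava \cite{SRS18}]
\label{lem:srs}
There is $a=\Theta(\log^2n)$ such that $\norm{\abs\Pi}\le a$ for every
weighted graph on $n$ vertices.
\end{lemma}

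\begin{lemma}[Certifying one reweighting]
\label{lem:one-step}
Let $Z$ be a diagonal matrix indexed by the edges, with $\norm Z\le1$ and
$\norm{\Pi Z\Pi}\le\sigma$. Let $0<\sigma<\delta<1$, and put
$\vartheta:=\ln(a/\delta)/\ln(a/\sigma)$. Then
$\delta L_G-B^\top ZB=\sum_ccc^\top$ for a family with
\[
    \sum_c\norm c_1^2\le16\,\delta a^2n^\vartheta w(G).
\]
\end{lemma}

\begin{proof}
Let $M:=\Pi Z\Pi/\delta$, so $\norm M<1$. Iterating
$I-M=\frac12(I-M)^2+\frac12(I-M^2)$ and using $\Pi B=B$ gives
\[
    \delta L_G-B^\top ZB
    =\delta B^\top(I-M)B
    =\delta\sum_{j\ge0}2^{-j-1}B^\top\bigl(I-M^{2^j}\bigr)^2B.
\]
The forms are the columns of $B^\top(I-M^{2^j})$, scaled by
$(\delta2^{-j-1})^{1/2}$. Row $e$ of $B$ has $\ell_1$ norm $2\sqrt{w_e}$. So
for any symmetric $U$, the squared $\ell_1$ norms of the columns of $B^\top U$
sum to at most $4\norm{\abs U}^2w(G)$.

It remains to bound $\norm{\abs{M^i}}$ for $i\ge1$. We have
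$M^i=\Pi(Z\Pi)^i/\delta^i$, and $M$ has rank at most $n$. Therefore
\[
    \norm{\abs{M^i}}\le a(a/\delta)^i
    \qquad\text{and}\qquad
    \norm{\abs{M^i}}\le\norm{M^i}_F\le\sqrt n\,(\sigma/\delta)^i.
\]
Take the geometric mean with weights $1-\vartheta$ and $\vartheta$. The
dependence on $i$ cancels, leaving $\norm{\abs{M^i}}\le an^{\vartheta/2}$.
Hence $\norm{\abs{I-M^i}}\le2an^{\vartheta/2}$, and summing over $j$ proves the
claim.
\end{proof}

\begin{theorem}[Upper bound on the spread]
\label{thm:upper}
Let $0<\eps\le1/2$ and $d\ge\eps^{-2}\ln^4n$. Every weighted $n$-vertex graph
has a $(1\pm\eps)$-spectral sparsifier with at most $dn$ edges and a
certificate of spread
\[
    O\!\left(n^{2\ln(\eps^{-1}\ln^4n)/\ln d}\,\log^4n\right).
\]
\end{theorem}

\begin{proof}
Put $R:=\lceil\log_{4/3}n^2\rceil$ and $\delta:=\eps/(4R)$. Starting from
$G_0:=G$, we form graphs $G_1,\ldots,G_R$.

If $G_i$ has at most $dn$ edges, take $Z=0$. Otherwise, since
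$\operatorname{Tr}\Pi\le n$, at least half of its edges have $\Pi_{ee}\le2/d$.
Let $Z$ have independent uniform signs on these edges and zeros elsewhere. By
Lemma~\ref{lem:bernstein} with both parameters equal to $2/d$, some choice has
$\norm{\Pi Z\Pi}\le\sigma$, where $\sigma=\Theta(\sqrt{\ln n/d})<\delta$.
Negating $Z$ if necessary, a quarter of all edges have $Z_{ee}=-1$. Obtain
$G_{i+1}$ by multiplying each weight by $1+Z_{ee}$. Then $H:=G_R$ has at most
$dn$ edges.

Applied to $Z$ and $-Z$, Lemma~\ref{lem:one-step} decomposes both
$(1+\delta)L_{G_i}-L_{G_{i+1}}$ and $L_{G_{i+1}}-(1-\delta)L_{G_i}$. We have
\[
    (1+\eps)L_G-L_H
    =\bigl(1+\eps-(1+\delta)^R\bigr)L_G
    +\sum_{i=0}^{R-1}(1+\delta)^{R-1-i}
       \bigl((1+\delta)L_{G_i}-L_{G_{i+1}}\bigr),
\]
and the analogous identity for $L_H-(1-\eps)L_G$. The coefficient of $L_G$ in
the first term lies in $[0,\eps]$, and we decompose that term into edges. All
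other coefficients are at most $2$, and $w(G_i)\le2w(G)$. The total of
$\norm c_1^2$ is therefore $O(\eps a^2n^\vartheta w(G))$, so the spread is
$O(a^2n^\vartheta)$. Finally, $a/\sigma\ge\sqrt d$ and
$a/\delta\le\eps^{-1}\ln^4n$.
\end{proof}

Suppose that $\eps\le1/\ln n$ and $\eps^{-2}\ln^4n\le d\le n^c$.
Theorems~\ref{thm:all-densities} and~\ref{thm:upper} then show that the least
achievable spread, in the worst case over graphs, is
$n^{\Theta(\log(1/\eps)/\log d)}$ up to a factor $O(\log^4n)$.

\section{From Sparsification to Refutation}
\label{sec:refutation}

This section makes no assumption on how a sparsification algorithm is
analyzed. A signing $\xi$ of a graph $\Gamma$ with $m$ edges is an instance of
$2$-XOR. Write $\chi_x:=(x_ux_v)_{uv\in E(\Gamma)}$ and
\[
    \bias(\xi):=\frac1m\max_{x\in\{\pm1\}^n}\ip\xi{\chi_x}.
\]
A random signing has bias $O(\sqrt{n/m})$ with high probability. We want a
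witness of this fact that can be checked quickly.

Each run of a sparsifier produces a vector that is nearly orthogonal to every
$\chi_x$. We show that a random signing is close to a short combination of
such vectors, whichever ones the algorithm returns. For a symmetric convex
body $\cK\subseteq[-1,1]^m$, let $\VC(\cK,t)$ be the largest size of a
coordinate set $J$ such that the projection of $\cK$ onto $J$ contains
$[-t/2,t/2]^J$.

\begin{lemma}[Mendelson--Vershynin {\cite[Theorem~4.1]{MV02}}]
\label{lem:mv}
Let $g$ be a standard Gaussian vector and let
$\mathcal G:=\E\max_{z\in\cK}\ip gz$. For absolute constants $C',c'>0$,
\[
    \mathcal G\le C'\sqrt m\int_{c'\mathcal G/m}^1
        \sqrt{\VC(\cK,c't)}\,\log(2/t)\,dt.
\]
\end{lemma}

Fix $\Gamma$, its maximum degree $\Delta$, and $0<\tau\le1/2$. Suppose that a
deterministic algorithm $\cS$ satisfies the following condition.
\begin{quote}
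$(*)$ For every subgraph $G\subseteq\Gamma$ and every $\eps\in[\tau,1/2]$, it
returns in time $t_\cS$ a $(1\pm\eps)$-cut sparsifier of $G$ with at most
$m(\tau/\eps)^2$ edges.
\end{quote}
An algorithm with $\Lambda n\eps^{-2}$ edges satisfies $(*)$ for
$\tau=\sqrt{\Lambda n/m}$. So does an algorithm that works only at accuracy
$\tau$ and keeps at most $\tau^2m$ edges.

Let $\abs G$ be the number of edges of $G$, and let $w_G$ be its indicator
vector. Call $(G,\eps)$ \emph{admissible} if $\eps=2^j\tau\le1/2$ for an integer
$j\ge0$ and $\abs G\ge2m(\tau/\eps)^2$. Its \emph{test vector} is
\[
    b:=\frac{w_H-w_G}{3\eps\abs G}\in\R^{E(\Gamma)},
    \qquad H:=\cS(G,\eps).
\]

\begin{lemma}[Test vectors]
\label{lem:tests}
Every test vector satisfies $\abs{\ip b{\chi_x}}\le1$ for all $x$, as well as
$\norm b_1\ge1/(6\eps)$ and $\norm b_2^2\le\Delta/(\tau^2m)$.
\end{lemma}

\begin{proof}
Let $\beta:=w_H-w_G$. The cut guarantee gives
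$\abs{\sum_{uv}\beta_{uv}(1-x_ux_v)}\le2\eps\abs G$ and
$\abs{\sum_e\beta_e}\le\eps\abs G$, which proves the first claim. At least half
of the edges of $G$ are dropped, so $\norm\beta_1\ge\abs G/2$. Singleton cuts
give $\norm\beta_\infty\le2\Delta$, and $\norm\beta_1\le3\abs G$. Hence
$\norm b_2^2\le\Delta/(\eps^2\abs G)\le\Delta/(\tau^2m)$.
\end{proof}

\begin{algorithm}[H]
\caption{$\textsc{Refute}(\Gamma,\xi)$}
\label{alg:refute}
\begin{algorithmic}[1]
\Require A signing $\xi$ and a witness. The witness is an integer
$0\le\lambda\le m$ and $\ell:=\lceil\Delta\tau^{-4}\rceil$ admissible pairs
$(G_i,\eps_i)$ with coefficients $s_i\in\{-1,0,1\}$.
\Ensure An upper bound on $\bias(\xi)$
\For{$i=1,\ldots,\ell$}
    \State Run $\cS(G_i,\eps_i)$ and form the test vector $b_i$
\EndFor
\State $v\gets(\lambda/\ell)\sum_is_ib_i$
\State \Return $(\norm{\xi-v}_1+\lambda)/m$
\end{algorithmic}
\end{algorithm}

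\begin{theorem}[Sparsification implies refutation]
\label{thm:reduction}
Under $(*)$, Algorithm~\ref{alg:refute} takes
$O(\Delta\tau^{-4}(t_\cS+m))$ operations, and its output is at least
$\bias(\xi)$ for every witness. For all but an $\exp(-\tau^2m/2)$ fraction of
the signings, some witness makes the output
\[
    O\bigl(\tau\log^2(2/\tau)\bigr).
\]
The same holds for a Las Vegas algorithm of expected time $t_\cS$, if the
witness also contains its random bits.
\end{theorem}

\begin{proof}
Soundness follows from
$\ip\xi{\chi_x}\le\norm{\xi-v}_1+\ip v{\chi_x}$ and Lemma~\ref{lem:tests}. In
the Las Vegas case every terminating run is correct. For completeness we fix,
on each input, one run of length at most $t_\cS$.

\paragraph{The dual body.}
Let $\cK$ be the set of $z\in[-1,1]^{E(\Gamma)}$ with $\abs{\ip zb}\le1$ for
all test vectors $b$. We claim that $\VC(\cK,t)=O(m\tau^2/t^2)$ for $0<t\le1$.
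This is trivial for $t<13\tau$. Otherwise choose $\eps=2^j\tau$ in
$(t/26,t/13]$. Suppose that the projection of $\cK$ onto an edge set $G$
contains $[-t/2,t/2]^G$ and that $\abs G\ge2m(\tau/\eps)^2$. The test vector
$b$ of $(G,\eps)$ is supported on $G$. So some $z\in\cK$ has
\[
    \ip zb=\frac t2\norm b_1\ge\frac t{12\eps}>1,
\]
a contradiction. This proves the claim.

Lemma~\ref{lem:mv} now shows that either $\mathcal G\le\tau m$ or
$\mathcal G=O(\tau m\log^2(2/\tau))$. Let $f(\xi):=\max_{z\in\cK}\ip\xi z$. By
Jensen's inequality, $\E f(\xi)\le\sqrt{\pi/2}\,\mathcal G$. Changing one sign
changes $f$ by at most $2$. By the bounded-differences inequality,
$f(\xi)\le\E f+\tau m=O(\tau m\log^2(2/\tau))$ outside the stated fraction of
signings.

\paragraph{A short witness.}
Linear programming duality gives real coefficients $\lambda_b$ such that
$u:=\sum_b\lambda_bb$ satisfies
\[
    \norm{\xi-u}_1+\sum_b\abs{\lambda_b}=f(\xi)\le m.
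\]
Let $\lambda:=\lceil\sum_b\abs{\lambda_b}\rceil$. Draw the terms $s_ib_i$
independently, taking $\sign(\lambda_b)b$ with probability
$\abs{\lambda_b}/\lambda$ and zero with the remaining probability. Then
$\E v=u$, and Lemma~\ref{lem:tests} gives
\[
    \E\norm{v-u}_1
    \le\sqrt m\cdot\lambda\sqrt{\frac\Delta{\tau^2m\ell}}
    \le\tau m.
\]
For some outcome the output is thus at most $(f(\xi)+1+\tau m)/m$. Applying
$(*)$ to a single edge shows that $4\tau^2m\ge1$, so $1/m=O(\tau)$.
\end{proof}

For $\tau=\sqrt{\Lambda n/m}$ we have $\tau^{-2}\le\Delta$, so the overhead is
$O(\Delta^3)$. If $\Lambda$ is polylogarithmic, the certified bias is
$\sqrt{n/m}\polylog n$. A subquadratic version of the algorithm of Li and
Vaughn, with the same output size and polynomial dependence on $1/\eps$, would
therefore refute $2$-XOR at this threshold in subquadratic time whenever
$\Delta=n^{o(1)}$. On the graph $\Gamma$ in the proof of
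Theorem~\ref{thm:main}, taken with a larger polylogarithmic $\Lambda$, the
local solutions show that Sherali--Adams needs degree $n^{1-o(1)}$ for that
task on at least half of the signings.

\end{document}
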